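# Entanglement growth in the strongly coupled Bose–Hubbard model in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the entanglement of bosons in a $D$-dimensional optical lattice after a quench from the atomic Mott insulator, at any integer filling, to small hopping $J/U$. We work with the full Bose–Hubbard model, without truncation or a Gaussian approximation. We prove that the leading-order entanglement entropies are determined by the wave function of one hard-core doublon-holon pair. The error bounds are uniform in the system size and cover times $t\ll U/J^2$, up to logarithms. For subsystems of much fewer than $(U/J)^2$ sites, the Rényi entropy of order $\alpha>1$ is $\alpha/(\alpha-1)$ times the number of pairs shared with the complement. For arbitrary subsystems, the von Neumann entropy is given by the singular values of the shared part of the pair wave function. In the space-time scaling limit we obtain the quasiparticle formula, with mode occupations inversely proportional to the squared modulus of the lattice Green function. In one dimension our results prove the formula of Yamashika, Kagamihara, Yoshii, and Tsuchiya. In higher dimensions they differ at leading order from the theory of unconstrained bosonic quasiparticles.

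## I. Introduction

The entanglement generated by unitary dynamics governs both the relaxation of an isolated many-body system and the cost of simulating it. Calabrese and Cardy explained its growth after a quench by the ballistic motion of entangled quasiparticle pairs [1]. This picture has been derived for free chains [2], extended to interacting integrable models [3], and applied to weakly interacting fermions [4]. Controlled derivations for non-integrable Hamiltonians remain scarce.

Bosons in an optical lattice are a natural place to seek one. Correlation fronts have been observed in one and two dimensions [5,6], and the second Rényi entropy (RE) has been measured [7].

Yamashika, Kagamihara, Yoshii, and Tsuchiya [8] calculated the RE after a quench within the Mott regime of a chain at unit filling. They found it to be proportional to the number of doublon-holon pairs that cross the boundary of the subsystem. Their calculation uses the fermionization of Refs. [5,9], which keeps three states per site and drops the doublon-holon exclusion constraint. The error was estimated numerically, and so was the von Neumann entropy.

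Fermionization is restricted to one dimension. In higher dimensions, correlations after the quench have been studied by expansions in the inverse coordination number [10] and by tensor networks [11]. Entanglement has been calculated for quenches to free bosons [12] and, perturbatively, for gapped ground states [13,14]. We know of no controlled result for the entanglement dynamics of the strongly coupled model.

In this paper, we derive such a result in every dimension and at every integer filling. Energy conservation fixes the density of excitations, and a single equation of motion fixes the pair amplitude. Together they show that almost every excitation belongs to a coherent pair, which is enough to determine the entropies. The main results are Eq. (13) for the RE, Eq. (20) for the von Neumann entropy, and Eqs. (21)–(23) for the scaling limit.

Section II defines the model, and Sec. III presents the effective theory with its error bounds. Sections IV and V treat the Rényi and von Neumann entropies. Section VI derives the quasiparticle picture, Sec. VII discusses the range of validity, and Sec. VIII is a summary. The longer proofs are in the Appendices. We set $\hbar=1$.

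## II. Model and setup

We consider the Bose–Hubbard model on the periodic lattice $\Lambda=(\mathbb Z/L\mathbb Z)^D$,

$$
H=-J\sum_{\langle xy\rangle}(b_x^\dagger b_y+{\rm H.c.})+\frac U2\sum_x n_x(n_x-1),\qquad J,U>0. \tag{1}
$$

The initial state $\psi_0$ has $\nu\ge1$ bosons on every site. We write $\psi=e^{-iHt}\psi_0$ and $\langle\cdot\rangle=\langle\psi|\cdot|\psi\rangle$. For a subsystem $A$ with complement $B$ and reduced density matrix $\rho_A$, the entropies are

$$
S_\alpha=\frac{\ln{\rm tr}\rho_A^\alpha}{1-\alpha},\qquad S_1=-{\rm tr}\rho_A\ln\rho_A . \tag{2}
$$

Since $\psi$ is pure, we may assume $|A|\le|B|$.

We use the abbreviations $g=\sqrt{\nu(\nu+1)}$, $w=2\nu+1$, and

$$
\epsilon=J/U,\qquad \tau=Jt,\qquad \kappa=\ln(e+\tau),\qquad \eta=\epsilon(1+\tau)\kappa^4 . \tag{3}
$$

The letters $c$ and $C$ denote small and large positive constants, which may change between formulas. They and the constants in $O(\cdot)$ depend only on $D$ and $\nu$, and on $\alpha$ where it appears. Throughout we assume

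$$
\eta\le c,\qquad L\ge C(1+\tau)^2 . \tag{4}
$$

## III. Effective theory of a hard-core pair

Let $m_x=n_x-\nu$. We define doublon and holon operators on the untruncated Hilbert space by

$$
d_x=|\nu\rangle\langle\nu+1|_x,\qquad h_x=|\nu\rangle\langle\nu-1|_x . \tag{5}
$$

We follow two exact quantities, $\mu^2=\langle m_x^2\rangle$ and $F(r)=\langle d_xh_{x+r}\rangle$. The function $F$ is even, and $F(0)=0$.

The effective theory describes one pair with zero total momentum. The doublon hops with amplitude $(\nu+1)J$, the holon hops with amplitude $\nu J$, and they cannot share a site. Their relative motion is generated by

$$
(H_{\rm p}\phi)(r)=-w\sum_{|e|=1}\phi(r+e)\quad(r\ne0),\qquad \phi(0)=0 . \tag{6}
$$

Let $\phi_0$ be the indicator function of the nearest neighbors of the origin. The pair wave function is

$$
f=g\epsilon\left(\phi_0-e^{-iUt}\phi_\tau\right),\qquad \phi_\tau=e^{-iH_{\rm p}\tau}\phi_0 . \tag{7}
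$$

We identify a function on $\Lambda$ with the matrix $f_{xy}=f(y-x)$. Besides the $\ell^2$ norm $\|f\|_2$, we use

$$
\|f\|=\max_k|\hat f_k|,\qquad \|f\|_*=\frac1{|\Lambda|}\sum_k|\hat f_k|,\qquad \hat f_k=\sum_rf(r)e^{-ikr}. \tag{8}
$$

The first is the operator norm. The second satisfies $\max_r|f(r)|\le\|f\|_*\le\|f\|_2$, and we write $O_*(\cdot)$ for errors in it.

Suppose that $X_x$ and $Y_x$ are the translates of two operators. Decomposing $X_0^\dagger\psi$ and $Y_0\psi$ into momentum sectors and applying the Cauchy–Schwarz inequality gives

$$
\|\,r\mapsto\langle X_0Y_r\rangle\,\|_*\le\|X_0^\dagger\psi\|\,\|Y_0\psi\| . \tag{9}
$$

No volume factor appears, which is why our bounds are uniform in $L$.

In Appendices A and B we prove

$$
\mu\le C\epsilon,\qquad \|f\|_2\le C\epsilon,\qquad\|f\|\le C\epsilon\kappa, \tag{10a}
$$

$$
F=f+O_*[\epsilon^2(1+\tau)\kappa^3], \tag{10b}
$$

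$$
\mu^2=2\|f\|_2^2+O(\epsilon^2\eta). \tag{10c}
$$

Equation (10c) states that the pairs account for all excitations, up to a density $O(\epsilon^2\eta)$.

We also need the consequence

$$
\sum_{x\in A,\,y\in A'}\bar f_{xy}(F-f)_{xy}=O(|A|\epsilon^2\eta),\qquad A'=A,\ B,\ \Lambda. \tag{11}
$$

For $A'=\Lambda$, Parseval's identity bounds the sum by $|A|\|f\|\|F-f\|_*$. The same bound holds for $A'=A$, because the plane-wave expansion shows that $1_A(F-f)1_A$ has trace norm at most $|A|\|F-f\|_*$. The case $A'=B$ follows by subtraction.

## IV. Time evolution of the Rényi entropy

### A. Rényi entropy for a general subsystem

The numbers of pairs inside $A$ and across its boundary are

$$
N_{\rm in}=\sum_{x,y\in A}|f_{xy}|^2,\qquad N_\times=2\sum_{x\in A,\,y\in B}|f_{xy}|^2 . \tag{12}
$$

We show that, for every $\alpha>1$ and every subsystem with $|A|\epsilon^2\le c$,

$$
\boxed{S_\alpha=\frac{\alpha}{\alpha-1}N_\times+O\!\left[\mathcal E+(|A|\epsilon^2)^\alpha\right],\qquad \mathcal E=|A|\epsilon^2\left(\eta+\kappa\epsilon\sqrt{|A|}\right).} \tag{13}
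$$

Let $1-p$ be the largest eigenvalue of $\rho_A$. Since $(1-p)^\alpha\le{\rm tr}\rho_A^\alpha\le(1-p)^\alpha+p^\alpha$, it suffices to prove $p=N_\times+O(\mathcal E)$.

Let $P$ project onto the Mott configuration $|0\rangle$ of $A$. Put $h_{x,A'}=\sum_{y\in A'}\bar f_{xy}h_y$, define $d_{x,A'}$ in the same way, and set

$$
K_{\rm in}=\sum_{x\in A}d_xh_{x,A},\qquad K_\times=\sum_{x\in A}(d_xh_{x,B}+h_xd_{x,B}). \tag{14}
$$

We have

$$
\sum_{x\in A}\|h_{x,A'}\psi\|^2\le4|A|\,\|f\|^2\mu^2, \tag{15}
$$

and likewise for $d$. For $A'=A$ this follows from $\|1_Af1_A\|\le\|f\|$. For $A'=\Lambda$ it follows from translation invariance. Both cases hold without the factor 4, so the case $A'=B$ follows by subtraction.

Hence both operators in Eq. (14) obey $\|K\psi\|\le C|A|\epsilon^2\kappa$. Using $\|(1-P)\psi\|^2\le|A|\mu^2$ and Eq. (11), we obtain

$$
\langle PK_{\rm in}\rangle=N_{\rm in}+O(\mathcal E),\qquad \langle PK_\times\rangle=N_\times+O(\mathcal E). \tag{16}
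$$

The states $d_x^\dagger|0\rangle$, $h_x^\dagger|0\rangle$, and $d_x^\dagger h_y^\dagger|0\rangle$ with $x\neq y$ are orthonormal. Moreover, $[h_y,h_y^\dagger]\le1$ and $[d_y,d_y^\dagger]\le1$. Together with Eq. (15), this gives

$$
\|K_{\rm in}^\dagger P\psi\|^2\le N_{\rm in},\qquad \|K_\times^\dagger P\psi\|^2\le N_\times+O(\mathcal E). \tag{17}
$$

We now apply three times the inequality

$$
\|\Pi\varphi\|^2\ge2\,{\rm Re}\langle\chi|\varphi\rangle-\|\chi\|^2, \tag{18}
$$

valid whenever $\chi$ lies in the range of the projector $\Pi$.

*Lower bound.* Let $p'$ be the probability that $A$ does not contain exactly $\nu|A|$ bosons. Taking $\varphi=\psi$ and $\chi=K_\times^\dagger P\psi$ gives $p'\ge N_\times-C\mathcal E$. The matrix $\rho_A$ is block diagonal in the boson number, and $p'\le|A|\mu^2\le1/2$. Therefore $p\ge p'$.

*Upper bound.* Let $P_2$ project onto configurations with at least two excited sites in $A$. Taking $\varphi=\psi$ and $\chi=K_{\rm in}^\dagger P\psi$ gives $\langle P_2\rangle\ge N_{\rm in}-C\mathcal E$. Since $\sum_{x\in A}m_x^2\ge1-P+P_2$, we have

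$$
\langle P\rangle\ge1-|A|\mu^2+N_{\rm in}-C\mathcal E .
$$

Next take $\varphi=\rho_A|0\rangle$ and $\chi=K_{\rm in}^\dagger|0\rangle$, whose overlap is $\langle PK_{\rm in}\rangle$. Then

$$
1-p\ge\frac{\langle0|\rho_A^2|0\rangle}{\langle0|\rho_A|0\rangle}\ge\langle P\rangle+\|(1-P)\rho_A|0\rangle\|^2\ge1-|A|\mu^2+2N_{\rm in}-C\mathcal E .
$$

By Eq. (10c), $|A|\mu^2=2N_{\rm in}+N_\times+O(\mathcal E)$. Thus $p\le N_\times+C\mathcal E$, which proves Eq. (13).

The proof also gives $S_2=2p'+O(\mathcal E)$. The RE can therefore be measured by counting atoms in a single copy of the system, in analogy with the relation between entanglement and charge noise for free fermions [15].

### B. Rényi entropy in one dimension

On the infinite chain, the method of images gives $\phi_\tau(r)=i^{|r|-1}|r|\mathcal J_{|r|}(2w\tau)/(w\tau)$, where $\mathcal J_r$ is a Bessel function. For an interval of length $L_A$, Eq. (13) becomes

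$$
S_2=8g^2\epsilon^2\left[L_A+1-2\cos(Ut)\frac{\mathcal J_1(2w\tau)}{w\tau}-\sum_{r=1}^{L_A}(L_A-r)\left(\frac{r\mathcal J_r(2w\tau)}{w\tau}\right)^2\right]+O(\mathcal E). \tag{19}
$$

For $\nu=1$ this is the main formula of Ref. [8], now proved for the Hamiltonian (1). At fixed $L_A$ and $\tau$ the error is $O(\epsilon^3)$.

The restriction on the subsystem size can be removed for intervals. Appendix E shows that $|A|$ may be replaced by $\min(|A|,\ell_*)$ in the error terms and in the hypothesis of Eq. (13), where $\ell_*=C(1+\tau)(1+\tau+\ln\epsilon^{-1})$.

## V. Von Neumann entropy

Let $\sigma_1,\dots,\sigma_{|A|}$ be the singular values of the block $f_{AB}=1_Af1_B$, so that $N_\times=2\sum_i\sigma_i^2$. For a subsystem of any shape and size,

$$
\boxed{S_1=2\sum_i\sigma_i^2\left(1-\ln\sigma_i^2\right)+O\!\left(|A|\epsilon^2\kappa\sqrt\eta\,\ln\epsilon^{-1}\right).} \tag{20}
$$

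An expression of this form appears in ground-state perturbation theory [14]. Equation (20) also holds when $|A|\epsilon^2\gg1$, where $A$ contains many excitations and the state cannot be expanded around $\psi_0$. If $\tau\le\epsilon^{-\beta}$ with $\beta<1$, the error is $o(|A|\epsilon^2)$. The formula then fixes both the term of order $\epsilon^2\ln\epsilon$ and the term of order $\epsilon^2$.

The proof is in Appendix C. We embed the system locally into two species of canonical bosons and show that $\psi$ is nearly annihilated by the Bogoliubov operators built from $f$. Subadditivity then bounds $S_1$ from above, and strong subadditivity bounds it from below.

## VI. Quasiparticle picture

Let $A=\ell\Omega\cap\mathbb Z^D$, where $\Omega$ is a bounded region with piecewise smooth boundary, and let $\tau=s\ell$ with $s>0$ fixed. We first take $L\to\infty$. We then let $\epsilon\to0$ and $\ell\to\infty$ with $\ell\le\epsilon^{-\beta}$ for some $\beta<1$.

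Write $\int_k=\int d^Dk/(2\pi)^D$ and $\varepsilon_k=-2\sum_j\cos k_j$. The relative velocity of a pair is $\mathbf v_k=w\nabla\varepsilon_k$, and the volume available to shared pairs is $\mathcal V_k=|\Omega\setminus(\Omega+s\mathbf v_k)|$. Define

$$
\boxed{n_k=\frac{\nu(\nu+1)}{|\mathcal G_k|^2}\left(\frac JU\right)^2,\qquad \mathcal G_k=\int_q\frac1{\varepsilon_k-\varepsilon_q+i0}.} \tag{21}
$$

Combining Eq. (20) with the asymptotics of Appendix D gives

$$
N_\times=2\ell^D\int_kn_k\mathcal V_k+o(\epsilon^2\ell^D), \tag{22}
$$

$$
S_1=N_\times\ln\epsilon^{-2}+2\ell^D\int_kn_k\left[1-\ln(n_k/\epsilon^2)\right]\mathcal V_k+o(\epsilon^2\ell^D). \tag{23}
$$

If also $\beta<2/D$, Eq. (13) gives $S_\alpha=\alpha N_\times/(\alpha-1)+o(\epsilon^2\ell^D)$.

The leading terms of Eqs. (22) and (23) combine into $2\ell^D\int_kn_k(1-\ln n_k)\mathcal V_k$. This is the quasiparticle formula [1,3] for a dilute gas of two species. In this limit, pairs emitted at $t=0$ suffice, and the smooth crossover to saturation comes from their spread of velocities.

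In one dimension, $n_k=4g^2\epsilon^2\sin^2k$. The initial slope of $S_2$ is $128wg^2J^3/(3\pi U^2)$, in agreement with Ref. [8] for $\nu=1$. For $S_1$, the quasiparticle formula has initial slope and saturation density

$$
\frac{64wg^2J^3}{3\pi U^2}\left[\frac83-\ln(16g^2\epsilon^2)\right]\qquad\text{and}\qquad 4g^2\epsilon^2\ln\frac1{g^2\epsilon^2}. \tag{24}
$$

On the square lattice, the known Green function [16] gives

$$
n_k=\frac{4\pi^2g^2\epsilon^2}{\mathbf K(|\xi_k|)^2+\mathbf K\big(\sqrt{1-\xi_k^2}\big)^2},\qquad \xi_k=\frac{\cos k_1+\cos k_2}2, \tag{25}
$$

where $\mathbf K$ is the complete elliptic integral as a function of its modulus.

The constraint $\phi(0)=0$ matters even though the gas is dilute, because each pair is created on adjacent sites. Dropping it, as in a quadratic theory of auxiliary bosons [17], gives $n_k=g^2\epsilon^2\varepsilon_k^2$. That distribution is maximal at $k=0$, where Eq. (25) vanishes. The inaccuracy of auxiliary bosons in one dimension was noted in Ref. [9].

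The difference is present in every dimension. For a single site, Eq. (13) reads $S_2=8g^2\epsilon^2[2D-\cos(Ut)\langle\phi_0|\phi_\tau\rangle]+O(\epsilon^2\eta)$. Counting walks of four steps gives

$$
\langle\phi_0|\phi_\tau\rangle=2D-D(4D-3)w^2\tau^2+O(\tau^4). \tag{26}
$$

Without the constraint, $4D-3$ is replaced by $6D-3$, so the discrepancy survives even at large $D$.

## VII. Validity of the effective theory

Our bounds hold for $t\ll U/J^2$ up to logarithms, which allows a pair to travel almost $U/J$ lattice spacings. On that scale we expect second-order corrections to the dispersion to change the phase of $F$. The entropies may follow the quasiparticle formula for longer, until different pairs collide, but we have not proved this.

The errors in Eqs. (13) and (20) grow with the volume of $A$. They resolve both the growth and the saturation of the entropy for $\ell\sim\tau$, but not the area law of an arbitrarily thick region. The exception is the RE of an interval in one dimension. There the error is $o(\epsilon^2\tau)$ uniformly in $L_A$ for $1\le\tau\le\epsilon^{-\beta}$ with $\beta<1/2$ and $\alpha\ge3/2$.

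We have not evaluated the constants. The $O(\epsilon^3)$ error of Eq. (19) is consistent with the numerical deviations reported in Ref. [8].

## VIII. Summary

We have determined the entanglement entropies of the Bose–Hubbard model after a strong-coupling Mott quench, with rigorous error bounds, in any dimension and at any integer filling. They follow from a two-body problem with an excluded origin. This proves the one-dimensional formula of Ref. [8] and extends it to general subsystems and to the von Neumann entropy. It also establishes the quasiparticle picture for this non-integrable model in the dilute regime, with the mode occupations (21).

## Appendix A: Derivation of the effective theory

Up to a constant, $H/J=\epsilon^{-1}V+T$. Here $V=\frac12\sum_xm_x^2$ and $T=\sum_{\langle xy\rangle}T_{xy}$, with $T_{xy}=-b_x^\dagger b_y-b_y^\dagger b_x$. Let $P_x=|\nu\rangle\langle\nu|_x$.

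**Density.** We combine energy conservation with translation invariance, as was done for moment bounds in Ref. [18]. Write

$$
b=\sqrt{\nu+1}\,d+\sqrt\nu\,h^\dagger+b',\qquad b'=(1-P_x)b(1-P_x).
$$

Each $X\in\{d,h,b',b'^\dagger\}$ satisfies $X^\dagger X\le Cm^2$. In $b_e^\dagger b_0$, every term except $g(h_ed_0+d_e^\dagger h_0^\dagger)$ can be ordered as $X^\dagger Y$ with $X,Y$ from this set. Such terms have expectation $O(\mu^2)$. Since $\langle\epsilon^{-1}V+T\rangle=0$ at all times,

$$
\mu^2=4g\epsilon\,{\rm Re}\sum_{|e|=1}F(e)+O(\epsilon\mu^2). \tag{A1}
$$

As $|F|\le\mu$, this implies $\mu\le C\epsilon$ at all times. In particular $\langle n_x^2\rangle\le C$.

**Equation of motion.** Put $d^{(2)}=|\nu\rangle\langle\nu+2|$ and $h^{(2)}=|\nu\rangle\langle\nu-2|$, with $h^{(2)}=0$ for $\nu=1$. For adjacent sites $x,z$,

$$
\begin{aligned}
[d_x,T_{xz}]&=-(\nu+1)d_z-\sqrt{\nu(\nu+2)}\,d^{(2)}_xh_z+R_{xz},\\
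[h_x,T_{xz}]&=-\nu h_z-\sqrt{\nu^2-1}\,h^{(2)}_xd_z+R'_{xz}.
\end{aligned} \tag{A2}
$$

Acting on $\langle\nu,\nu|$ shows that $P_xP_zR_{xz}=P_xP_zR'_{xz}=0$. Each remainder consists of bounded operators multiplied by at most one $b_z$ or $b_z^\dagger$. Hence

$$
RR^\dagger\le C(1-P_xP_z)(1+n_z)\le C(m_x^2+m_z^2),
$$

so $\|R^\dagger\psi\|\le C\epsilon$. By Eq. (9), both $\langle R_{0e}h_r\rangle$ and $\langle R'_{r,r+e}d_0\rangle$ are $O_*(\epsilon^2)$. This remains true if their values at a bounded number of points are deleted.

When $x$ and $y$ are adjacent, their common bond contributes

$$
[d_xh_y,T_{xy}]=-gP_xP_y-\sqrt{(\nu+2)(\nu-1)}\,d_x^{(2)}h_y^{(2)}-T_{xy}d_xh_y .
$$

Here $\langle P_xP_y\rangle=1+O(\epsilon^2)$. The last term is bounded and connects excited configurations only, so its expectation is $O(\epsilon^2)$. Using $[d_xh_y,V]=d_xh_y$, we obtain for $r\neq0$

$$
i\partial_\tau F=(\epsilon^{-1}+H_{\rm p})F-g\phi_0+\sum_jZ_j+O_*(\epsilon^2). \tag{A3}
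$$

The finitely many functions $Z_j(r)$ are constant multiples of

$$
\langle d^{(2)}_0h_eh_r\rangle,\qquad \langle h^{(2)}_rd_{r+e}d_0\rangle,\qquad \delta_{r,e}\langle d_0^{(2)}h_e^{(2)}\rangle,
$$

set to zero when two of the sites coincide. The corresponding operators $X$ satisfy $[X,V]=\omega_jX$, with $\omega_j=3,3,4$, respectively.

**Removal of the nonresonant terms.** We claim that

$$
Z_j=O_*(\epsilon),\qquad i\partial_\tau Z_j=\omega_j\epsilon^{-1}Z_j+O_*(\epsilon). \tag{A4}
$$

The first statement follows from Eq. (9). For the second, take $X=Yh_r$ with $Y=d_0^{(2)}h_e$; the second type is analogous. For $|r|>3$,

$$
[X,T]=[Y,T]h_r+[h_r,T]Y .
$$

Both terms are $O_*(\epsilon)$ by Eq. (9), because $\|Y\psi\|,\|h_r\psi\|\le\mu$ and $\|[Y,T]^\dagger\psi\|,\|[h_r,T]^\dagger\psi\|\le C$.

For the remaining points and for the third type, let $T'$ contain the bonds that touch the support of $X$. Then $|\langle T'X\rangle|\le\|T'\psi\|\|X\psi\|\le C\epsilon$. The operator $XT'$ annihilates the local Mott state, since one hop produces $V=1<\omega_j$. The estimate used for $R$ therefore gives $\|XT'\psi\|\le C\epsilon$. This proves Eq. (A4).

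Now set $\tilde F=F-\epsilon\sum_jZ_j/(\omega_j-1)$. Then $\tilde F=F+O_*(\epsilon^2)$, and $\tilde F$ vanishes at $\tau=0$. Since $H_{\rm p}$ is bounded in $\|\cdot\|_*$, Eqs. (A3) and (A4) give

$$
i\partial_\tau\tilde F=(\epsilon^{-1}+H_{\rm p})\tilde F-g\phi_0+O_*(\epsilon^2).
$$

Without the error term, the solution is

$$
g(\epsilon^{-1}+H_{\rm p})^{-1}\left(1-e^{-i\tau(\epsilon^{-1}+H_{\rm p})}\right)\phi_0,
$$

which differs from $f$ by $O(\epsilon^2)$ in $\ell^2$. Duhamel's formula and Eq. (B3) below yield Eq. (10b).

Finally, $\|\phi_\tau\|_2=\|\phi_0\|_2$ implies $\|f\|_2\le C\epsilon$ and $\|f\|_2^2=2g\epsilon\,{\rm Re}\sum_ef(e)$. Equation (A1) then gives Eq. (10c).

## Appendix B: Bounds on the pair propagator

Let $H_0$ be the hopping operator (6) without the constraint. Its dispersion is $E_k=w\varepsilon_k$, and its band is $[-W,W]$ with $W=2Dw$. Put

$$
R_0=(z-H_0)^{-1},\qquad G(z)=\frac1{|\Lambda|}\sum_k\frac1{z-E_k},\qquad M(z)=\frac1{|\Lambda|}\sum_k\frac1{|z-E_k|}.
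$$

On functions that vanish at the origin, the standard impurity formula [16] reads

$$
(z-H_{\rm p})^{-1}=R_0-\frac{R_0|\delta_0\rangle\langle\delta_0|R_0}{G(z)} . \tag{B1}
$$

Let $\Gamma$ be the rectangle with corners $\pm(W+1)\pm i\theta$, where $\theta=1/(1+\tau)$. We show that, on $\Gamma$,

$$
|G|\ge c,\qquad M\le C\kappa^2|G| . \tag{B2}
$$

The summands of $G$ and $M$ have Lipschitz constant $C\theta^{-2}$ in $k$. By Eq. (4) it therefore suffices to treat $L=\infty$. Let $\varrho(E)$ be the density of states.

For $D=1$, we have $|G|=|z^2-W^2|^{-1/2}$ and $\varrho=1/(\pi\sqrt{W^2-E^2})$. Let $\zeta$ be the displacement of $z$ from the nearer band edge. Rescaling the integration variable gives $\int_0^W du/(\sqrt u\,|u-\zeta|)\le C\kappa|\zeta|^{-1/2}$, and hence $M\le C\kappa|G|$.

For $D=2$, we have $c\le\varrho\le C\ln(2W/|E|)$ on the band [16]. The upper bound gives $M\le C\kappa^2$. The lower bound gives $|{\rm Im}\,G|\ge c$ for $|{\rm Re}\,z|\le W$. Otherwise $|{\rm Re}\,G|\ge c$, since all contributions have the same sign.

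For $D\ge3$, $\varrho$ is the two-dimensional density convolved with a probability measure, so again $M\le C\kappa^2$. The function $G(z)=-i\int_0^\infty e^{izu}\mathcal J_0(2wu)^Ddu$ is continuous on the closed upper half-plane. It has no zero there: ${\rm Im}\,G<0$ above the axis and inside the band, and all contributions have the same sign for real $|z|\ge W$. Compactness gives $|G|\ge c$.

On $\Gamma$ we have $|e^{-iz\tau'}|\le e$ for $0\le\tau'\le\tau$, and $\oint_\Gamma|dz|/|z-E_k|\le C\kappa$. Inserting Eq. (B1) into Cauchy's formula and summing absolute values over both momenta gives

$$
\|e^{-iH_{\rm p}\tau'}\phi\|_*\le C\kappa^3\|\phi\|_* . \tag{B3}
$$

Since $\phi_0=-H_0\delta_0/w$, Eq. (B1) also gives

$$
(z-H_{\rm p})^{-1}\phi_0=\frac1w\left(\delta_0-\frac{R_0\delta_0}{G}\right),\qquad 
\hat\phi_{\tau,k}=-\oint_\Gamma\frac{dz}{2\pi i}\frac{e^{-iz\tau}}{w(z-E_k)G(z)} . \tag{B4}
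$$

Thus $\|\phi_\tau\|\le C\kappa$, which completes the proof of Eq. (10a).

## Appendix C: Derivation of Eq. (20)

The proof adapts three known ideas: counting fluctuations around an approximate state [19], the modewise decomposition of Gaussian states [20], and Gaussian bounds on the conditional entropy [21].

**Approximate annihilation operators.** At each site introduce canonical bosons $a,a'$. For $m\geq0$, map $|\nu+m\rangle$ to the state with $m$ bosons of type $a$, and $|\nu-m\rangle$ to the state with $m$ bosons of type $a'$. This on-site isometry preserves all entanglement entropies.

Its image is invariant under $a$ and $a'$. On the image, $X=a-d$ and $X=a'-h$ satisfy $XX^\dagger\le2m^2$. Equation (9) therefore gives $\langle a_0a'_r\rangle=F(r)+O_*(\epsilon^2)$.

In vector notation, define $\gamma=a-fa'^\dagger$ and $\gamma'=a'-fa^\dagger$. Using $a^\dagger a+a'^\dagger a'=|m|\le m^2$ and Eq. (10), we find

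$$
\|\gamma_0\psi\|^2+\|\gamma'_0\psi\|^2\le\mu^2-4\,{\rm Re}\sum_r\bar f(r)\langle a_0a_r'\rangle+2\|f\|_2^2+2\|f\|^2\mu^2\le C\delta^2, \tag{C1}
$$

where $\delta=\epsilon\sqrt\eta$.

**Removal of unshared pairs.** Split $f=f_{\rm loc}+f_\times$, with $f_\times=1_Af1_B+1_Bf1_A$. Let $Q=(1-f_{\rm loc}\bar f_{\rm loc})^{-1/2}$ and

$$
\tilde a=Q(a-f_{\rm loc}a'^\dagger),\qquad \tilde a'=Q(a'-f_{\rm loc}a^\dagger).
$$

Since $f_{\rm loc}$ is symmetric and block diagonal, this is a canonical transformation that acts separately on $A$ and $B$. Direct substitution gives

$$
\zeta:=\tilde a-f_\times\tilde a'^\dagger=Q\gamma+(Qf_\times-f_\times\bar Q)a'^\dagger+f_\times\bar Q\bar f_{\rm loc}a . \tag{C2}
$$

The same holds for $\zeta'$, with the species exchanged.

For a matrix $M$, let $[M]$ be the larger of $\|M\|$ and $|A|^{-1/2}\max_k\|Me_k\|_2$, where $e_k(x)=e^{ikx}$. For any family of translates $Y_x$, decomposing $Y_0\psi$ into momentum sectors gives

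$$
\sum_x\|(MY)_x\psi\|^2\le|A|\,[M]^2\,\|Y_0\psi\|^2 .
$$

We have $[1_A]=1$, $[M1_A]\le[M]$, and $[Mf],[M\bar f]\le\|f\|[M]$. Since $f_\times=1_Af+f1_A-2\cdot1_Af1_A$, right multiplication by $f_\times$, $f_{\rm loc}$, or their conjugates increases $[M]$ by at most a factor $5\|f\|$. Expanding $Q$ in Eq. (C2) as a power series yields

$$
\sum_x\|(M\zeta)_x\psi\|^2\le C|A|[M]^2\left(\delta+\|f\|^3+\|f\|^2\epsilon\right)^2\le C|A|[M]^2\delta^2 . \tag{C3}
$$

Write $f_{AB}=\sum_i\sigma_i\varphi_i\chi_i^T$, with orthonormal vectors $\varphi_i$ on $A$ and $\chi_i$ on $B$. Define modes $\mathsf a_i=\bar\varphi_i\cdot\tilde a$ and $\mathsf b_i=\bar\chi_i\cdot\tilde a'$, and add the pairs with the species exchanged. From now on $i$ runs over all $2|A|$ pairs, and the $\mathsf a_i$ are a complete set of modes of $A$. Put

$$
x_i=\|(\mathsf a_i-\sigma_i\mathsf b_i^\dagger)\psi\|,\qquad y_i=\|(\mathsf b_i-\sigma_i\mathsf a_i^\dagger)\psi\|,\qquad \vartheta=\epsilon\kappa\delta .
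$$

Equation (C3) with $M=1_A$ and $M=\bar f_{AB}$, together with Eq. (10a), gives

$$
\sum_ix_i^2\le C|A|\delta^2,\qquad \sum_i\sigma_i^2y_i^2\le C|A|\vartheta^2,\qquad \sum_i\sigma_i^2\le C|A|\epsilon^2,\qquad\sigma_i\le C\epsilon\kappa. \tag{C4}
$$

**Upper bound.** A mode with mean occupation $n$ has entropy at most $s_{\rm B}(n)=(1+n)\ln(1+n)-n\ln n$. This function is increasing, concave, and subadditive. The inequalities

$$
\|\mathsf a_i\psi\|\le x_i+\sigma_i(1+\|\mathsf b_i\psi\|),\qquad\|\mathsf b_i\psi\|\le y_i+\sigma_i(1+\|\mathsf a_i\psi\|)
$$

imply $\|\mathsf a_i\psi\|\le\sigma_i+C(x_i+\sigma_iy_i+\sigma_i^2)$. By Eq. (C4), $\langle\mathsf a_i^\dagger\mathsf a_i\rangle\le\sigma_i^2+r_i$ with $r_i\geq0$ and $\sum_ir_i\le C|A|\vartheta$. Subadditivity of the entropy and Jensen's inequality give

$$
S_1\le\sum_is_{\rm B}(\sigma_i^2)+2|A|\,s_{\rm B}(C\vartheta). \tag{C5}
$$

**Lower bound.** Let $I=\{i:\sigma_i^2\ge\vartheta\}$. Purity gives $S_1=S(B)\ge S(B)-S(\mathsf a_IB)$. Strong subadditivity [22] then gives

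$$
S_1\ge\sum_{i\in I}\left[S(\mathsf b_i)-S(\mathsf a_i\mathsf b_i)\right].
$$

All these entropies are finite, since the mean occupations are finite.

The operators $(\mathsf a_i-\sigma_i\mathsf b_i^\dagger)/\sqrt{1-\sigma_i^2}$ and $(\mathsf b_i-\sigma_i\mathsf a_i^\dagger)/\sqrt{1-\sigma_i^2}$ are canonical. Their total occupation is $z_i^2=(x_i^2+y_i^2)/(1-\sigma_i^2)$, so $S(\mathsf a_i\mathsf b_i)\le2s_{\rm B}(z_i^2)$.

Their common vacuum is a two-mode squeezed state in which $\mathsf b_i$ is occupied with probability $\sigma_i^2$. The component of $\psi$ orthogonal to this vacuum has norm at most $z_i$. Hence the probability $\pi_i$ that $\mathsf b_i$ is occupied in $\psi$ obeys $|\sqrt{\pi_i}-\sigma_i|\le2z_i$.

The state $\psi$ has a definite value of $\sum_x(a_x^\dagger a_x-a_x'^\dagger a'_x)$, so the reduced state of $\mathsf b_i$ is diagonal in its occupation number. Let $s_{\rm F}\le s_{\rm B}$ be the binary entropy, which satisfies $|s_{\rm F}(x)-s_{\rm F}(y)|\le s_{\rm F}(|x-y|)$. Then

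$$
S(\mathsf b_i)\ge s_{\rm F}(\pi_i)\ge s_{\rm F}(\sigma_i^2)-s_{\rm B}(4\sigma_iz_i+4z_i^2).
$$

Equation (C4) and the definition of $I$ give $\sum_{i\in I}(\sigma_iz_i+z_i^2)\le C|A|\vartheta$. Each mode outside $I$ has $s_{\rm F}(\sigma_i^2)\le s_{\rm B}(\vartheta)$. Jensen's inequality now yields

$$
S_1\ge\sum_is_{\rm F}(\sigma_i^2)-C|A|\,s_{\rm B}(C\vartheta). \tag{C6}
$$

Both $s_{\rm B}(x)$ and $s_{\rm F}(x)$ equal $x(1-\ln x)+O(x^2)$. Also $\sum_i\sigma_i^4\le C|A|\vartheta$ and $s_{\rm B}(C\vartheta)\le C\vartheta\ln\epsilon^{-1}$. Equations (C5) and (C6) therefore prove Eq. (20).

## Appendix D: Space-time scaling limit

On the infinite lattice, $i\partial_\tau\phi_\tau=H_0\phi_\tau+w\langle\phi_0|\phi_\tau\rangle\delta_0$. Thus

$$
e^{iE_k\tau}\hat\phi_{\tau,k}=-\frac{E_k}w-iw\int_0^\tau e^{iE_ku}\langle\phi_0|\phi_u\rangle\,du .
$$

By Eq. (B4), for ${\rm Im}\,z>0$,

$$
-i\int_0^\infty e^{izu}\langle\phi_0|\phi_u\rangle\,du=\frac{z-1/G(z)}{w^2}.
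$$

This function is bounded, by Appendix B, and decays as $1/z$. Its boundary value therefore lies in $L^2\cap L^\infty$.

By M. Riesz's theorem, the partial Fourier integrals of an $L^q$ function converge to it in $L^q$ for $1<q<\infty$. Take $q=12$ and use $\varrho\in L^{3/2}$. Hölder's inequality gives

$$
e^{iE_k\tau}\hat\phi_{\tau,k}\to-1/\mathcal G_k\quad\text{in }L^4(dk). \tag{D1}
$$

Let $\Phi(x)=x$ or $x\ln x$. Equations (22) and (23) follow from Eq. (20) once we show

$$
\ell^{-D}\sum_i\Phi(\sigma_i^2/\epsilon^2)\to\int_k\Phi(n_k/\epsilon^2)\,\mathcal V_k . \tag{D2}
$$

We first smooth the matrix $f_{AB}/\epsilon$, measuring changes in the Schatten norm $\|\cdot\|_4$. The static term $g1_A\phi_01_B$ is bounded and has rank $O(\ell^{D-1})$, so it can be dropped.

A Fourier multiplier $Y$ satisfies $\|1_AY\|_4^4\le|A|\int_k|\hat Y_k|^4$. By Eq. (D1) we may thus replace $g\hat\phi_{\tau,k}$ by $u_ke^{-iE_k\tau}$, where $u$ is smooth and close to $-g/\mathcal G$ in $L^4$. We then replace $1_A$ by $\chi(x/\ell)$ and $1_B$ by $1-\chi(x/\ell)$, where $\chi$ is a smooth, compactly supported approximation to $1_\Omega$. For large $\ell$, the total change has $\ell^{-D}\|\cdot\|_4^4$ as small as we wish.

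Mirsky's inequality states that $\sum_i|\sigma_i(X)-\sigma_i(X')|^4\le\|X-X'\|_4^4$. Only $O(\ell^D)$ singular values are nonzero, and

$$
|\Phi(\sigma^2)-\Phi(\sigma'^2)|\le C(1+\sigma^2+\sigma'^2)|\sigma-\sigma'| .
$$

By Hölder's inequality, the left side of Eq. (D2) also changes arbitrarily little.

It remains to treat $Y=\chi\,u\,e^{-iH_0\tau}(1-\chi)$. Write $\chi$ as a Fourier integral. The operator $e^{ipx/\ell}$ shifts momentum by $p/\ell$, so in operator norm

$$
e^{-iH_0\tau}e^{ipx/\ell}e^{iH_0\tau}=e^{ipx/\ell}e^{-isp\cdot\mathbf v_k}+O(s|p|^2/\ell).
$$

It also commutes with smooth functions of $k$ up to errors of order $|p|/\ell$. Moving all functions of $k$ to the right in $(YY^\dagger)^n$ therefore costs order $1/\ell$ in norm. The leftmost factor $\chi$ has rank $O(\ell^D)$, so for $n\ge1$

$$
\ell^{-D}{\rm tr}(YY^\dagger)^n\to\int d^Dx\int_k\big|\chi(x)\,u_k\,[1-\chi(x-s\mathbf v_k)]\big|^{2n}.
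$$

Polynomial approximation extends this to $\Phi$. Removing the smoothing proves Eq. (D2).

## Appendix E: Long intervals in one dimension

We use a particle-number bound followed by truncation, as in work on bosonic light cones [23]. Let

$$
\mathcal N=\sum_ye^{-{\rm dist}(x,y)/(1+\tau)}n_y,\qquad \varphi=e^{\theta\mathcal N}\psi(\tau'),\qquad 0\le\tau'\le\tau,
$$

where $0<\theta(\tau')\le1$ and $\psi(\tau')$ is the state at time $\tau'/J$. Conjugation by $e^{\theta\mathcal N}$ multiplies each hopping term by the exponential of $\theta$ times the difference of two adjacent weights. Bounding $|\langle b_y^\dagger b_z\rangle|$ by $\langle n_y+n_z\rangle/2$ in the state $\varphi$ gives

$$
\partial_{\tau'}\|\varphi\|^2\le2\left[\partial_{\tau'}\theta+\frac{C\theta}{1+\tau}\right]\langle\varphi|\mathcal N|\varphi\rangle .
$$

Choosing $\theta=e^{-C\tau'/(1+\tau)}$ shows that $\langle e^{cn_x}\rangle\le e^{C(1+\tau)}$ throughout the evolution.

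Put $n_*=C(1+\tau+\ln\epsilon^{-1})$ and $R=C(1+\tau)n_*$, rounded to integers. Suppose that $A$ and $B$ both have length at least $\ell_*=2R+4$. In the hopping term, truncate $b_x$ to $n_x\le n_*$ within distance $R+1$ of the two cuts. By Duhamel's formula, the state changes in norm by at most $C\tau Re^{C(1+\tau)-cn_*}=O(\epsilon^4)$.

Now pass to the interaction picture with respect to the decoupled Hamiltonians of $A$ and $B$. This does not change the entanglement. The generator consists of the two evolved cut bonds.

Near the cuts, the bond terms have norm at most $Cn_*$. The Lieb–Robinson bound, which permits arbitrary on-site terms [24], bounds commutators of normalized local operators at distance $R$ by $Ce^{Cn_*\tau-R}$. Each cut bond may therefore be evolved using only the terms within distance $R$ of it, with total error $O(\epsilon^4)$.

The resulting state is $Y_1Y_2\psi_0$, where $Y_1$ and $Y_2$ are unitaries on disjoint neighborhoods of the cuts. Its Schmidt spectrum does not depend on $L_A$. Hence $p$ equals its value at $L_A=\ell_*$ up to $O(\epsilon^4)$.

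The same holds for $N_\times=2\sum_r\min(|r|,L_A)|f(r)|^2$, because $|\phi_\tau(r)|\le C(C\tau)^{|r|-1}/(|r|-1)!$. Applying Sec. IV A at length $\ell_*$ proves the statement of Sec. IV B.
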